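# Infinitely many needles and lasting spatial entropy in a ring of coupled non linear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of Alonso's ring of identical Adler oscillators show a narrow region of parameters, the needle, with zero temporal entropy and intermediate spatial entropy. They do not decide whether such disorder can outlast the transient. It is proved here that it can, in infinitely many needle-shaped regions at large self-feedback. In the $n$-th region, $n\ge2$, every sufficiently long ring of $N$ oscillators has at least $n^{N/2-1}$ exponentially stable periodic orbits. The region, and the radius of a neighborhood attracted by each orbit, are independent of $N$. The capacity of the ring as a memory is therefore extensive, and unbounded per oscillator as the parameters vary. On most of these orbits the spatial Lempel-Ziv entropy density is bounded away from zero, while the temporal one vanishes.

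## I. Introduction

Phase equations have been a standard description of interacting oscillators since the work of Winfree and Kuramoto [1,2]. With local coupling they invite comparison with cellular automata, where simple units can collectively store and process information.

Alonso [3] introduced a ring of Adler oscillators with couplings of alternating sign and found absorbing, chaotic and complex regimes. Estevez-Rams, Estevez-Moya and Aragón-Fernández [4] (ER18 in what follows) measured its spatial and temporal entropy densities separately and found that they can differ sharply. In their needle region the spatial entropy is intermediate, the temporal entropy is zero, and a perturbation of one oscillator has little effect. Later work examined the needle and its border with chaos [5–8].

These results on the needle are numerical, and they leave open whether the ring can keep a disordered pattern indefinitely. ER18 noted that the spatial entropy decays slowly, and the recent estimate in [8] is near zero. The exponentially many equilibria found in [3] offer no explanation, because the needle lies where there are no equilibria.

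This contribution proves that the unmodified model has exponentially many periodic attractors, and that they carry positive spatial entropy. The odd oscillators form a travelling wave that acts as a clock. Each even oscillator divides the clock frequency by $n$, and can do so in any of $n$ phases. Every assignment of these phases is stable. The theorems hold for large self-feedback $\gamma$, and no claim is made that they cover the window simulated in ER18.

Exponentially many attractors are known for weakly coupled bistable units [9], for arrays with permutation symmetry [10], and for Kuramoto oscillators on specially designed graphs [11]. Storing a digit in the phase of a subharmonic is the principle of the parametron [12]. None of these applies directly here. The units are not multistable, the graph is a plain ring, and a periodically driven Adler oscillator has no stable subharmonic response [13]. The digits are held by feedback between neighbors, which acts on the even oscillators only at second order.

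Section II gives the model and an exact change of variables. Section III fixes the entropic measures. Section IV locates the needles and states the theorems, which are proved in Section V. Section VI discusses their scope.

## II. Ring of coupled non linear oscillators

With the coupling strength scaled to one, the model is
$$\dot\theta_i=\omega+\gamma\cos\theta_i+\sigma_i(\cos\theta_{i-1}+\cos\theta_{i+1}),\qquad \sigma_i=(-1)^i, \tag{1}$$
where $i$ is taken modulo $N=2M$. With the antisymmetric matrix $(Kv)_i=\sigma_i(v_{i-1}+v_{i+1})$ it reads $\dot\theta=\omega\mathbf 1+(\gamma+K)\cos\theta$.

Fix $n\ge2$, and let $\nu_i=n$ for odd $i$ and $\nu_i=1$ for even $i$. We look for orbits on which oscillator $i$ has mean frequency $\nu_i\Omega$. Put
$$\tau=\Omega t,\quad \kappa=1/\Omega,\quad \epsilon=\Omega/\gamma,\quad A_i=\sqrt{1+\nu_i^2\epsilon^2},\quad r_i=A_i-\nu_i\epsilon .$$
A prime on a function of time denotes $d/d\tau$.

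A free Adler oscillator is turned into a uniform rotation by the usual Möbius map (see [14]),
$$\Theta_i(\phi)=\int_0^\phi P_i,\qquad P_i(\phi)=\frac{\nu_i\epsilon}{A_i-\cos\phi}=\sum_{m\in\mathbb Z}r_i^{|m|}e^{\mathrm im\phi}. \tag{2}$$
It satisfies
$$\cos\Theta_i=\frac{A_i\cos\phi-1}{A_i-\cos\phi},\quad \sin\Theta_i=\frac{\nu_i\epsilon\sin\phi}{A_i-\cos\phi},\quad |\Theta_i-\phi|\le\pi,\quad \Big|\frac{dP_i}{d\phi}\Big|\le \frac{P_i}{\nu_i\epsilon}. \tag{3}$$

For small $\epsilon$ the oscillators fire in narrow pulses, like theta neurons [15]. The following substitution removes the pulses from the coupling. Choose reference times $t_i$, let $\bar\varphi_i=\nu_i(\tau-t_i)$, and define phases $\varphi_i$ by
$$\theta=\xi+X/\gamma,\qquad \xi_i=\Theta_i(\varphi_i),\qquad H=\xi-\bar\varphi,\qquad X=KH. \tag{4}$$
This change of variables is invertible. Differentiating it shows that (1) is equivalent to $\dot\xi=D+\gamma\cos\theta$, where the constant vector $D$ solves
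$$D+K(D-\Omega\nu)/\gamma=\omega\mathbf 1. \tag{5}$$
Write $D_i=\gamma A_i+\epsilon e_i$. Expanding $\cos(\xi_i+X_i/\gamma)$ and using (3) gives the exact equation $\varphi_i'=\mathcal F_i(\varphi_i,X_i)$, with
$$\mathcal F_i=\nu_i-\frac{\sin(X/\gamma)}{\epsilon}\sin\varphi+\frac{1-\cos(X/\gamma)}{\nu_i\epsilon^2}(1-A_i\cos\varphi)+\frac{\kappa e_i}{\nu_i}(A_i-\cos\varphi).$$
Note that $1/\gamma=\epsilon\kappa$. If $X$ and $e_i$ are bounded, and $\epsilon$ and $\kappa$ are small and comparable, then
$$\mathcal F_i=\nu_i-\kappa X\sin\varphi+\frac{\kappa}{\nu_i}\Big(e_i+\frac{\kappa X^2}{2}\Big)(1-\cos\varphi)+O(\kappa^3). \tag{6}$$
The first derivatives of the remainder in $\varphi$ and $X$ are also $O(\kappa^3)$.

## III. Data processing and complexity analysis procedure

An oscillator is assigned the digit 1 when its activity $\sin\theta_i$ is at least a threshold, and 0 otherwise. Two thresholds are considered: zero, and the instantaneous mean activity used in ER18. A spatial string lists the digits of oscillators $0,\dots,N-1$ at one time. A temporal string lists the digits of one oscillator at equally spaced times.

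The Lempel-Ziv factorization [16] cuts a string from left to right. Each factor is the shortest block with no occurrence starting at an earlier position, except that the last factor may be incomplete. If a string of length $L$ has $C_{LZ}$ factors, its entropy estimate is $c_{LZ}=C_{LZ}\log_2L/L$. For temporal strings it is written $c^t_{LZ}$. Two standard facts will be needed.

**Lemma 1.** *Let $h>0$ and $\Gamma$ be fixed, and let $L\to\infty$.*

*(a) At most $2^{(h+o(1))L}$ binary strings of length $L$ have $c_{LZ}\le h$.*

*(b) A string with at most $\Gamma2^{hJ}$ distinct substrings of each length $J$ has $c_{LZ}\le h+o(1)$.*

*Proof.* (a) A string with $m$ factors is determined by the cuts and, for each factor, by its last digit and the position of an earlier copy of the rest. There are at most $\binom Lm(2L)^m$ choices. Sum over $m\le hL/\log_2L$.

(b) All factors but the last are distinct, so $C_{LZ}\le O(2^{hJ})+L/J$ for every $J$. Take $J=\lfloor(\log_2L-2\log_2\log_2L)/h\rfloor$. ∎

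## IV. Global analysis of the control parameter space: the needles

Let $\mu_n=\sqrt{8/(n^2-1)}$. The $n$-th needle $\mathcal N_n$ consists of the points $(\omega,\gamma)$ with
$$\omega=\gamma+\frac{2(n^2+1)}{n^2-1}-\frac{\mu_n(2n^3+a^2/2)}{(n^2-1)\sqrt\gamma},\qquad \gamma^{-1/8}<a<a_n, \tag{7}$$
where $a_n>0$ is a small constant. It is an unbounded open strip whose width decreases like $\gamma^{-1/2}$. As $n\to\infty$, the asymptotes of the strips accumulate on the line $\omega=\gamma+2$.

**Theorem 1.** *For every $n\ge2$ there is $a_n>0$ with the following property. Let $(\omega,\gamma)\in\mathcal N_n$ and $N=2M\ge2\pi/a^2$. For each word $k=(k_0,\dots,k_{M-1})\in\{0,\dots,n-1\}^M$ with $k_0=0$, system (1) has a periodic orbit $\mathcal O_k$ such that:*

1. *In one period each even oscillator turns once and each odd oscillator turns $n$ times.*
2. *The delay between the passages of oscillators $2j$ and $2j+2$ through $\theta=0$, as a fraction of the period, is $(k_{j+1}-k_j)/n+O(a)$ modulo 1, for $0\le j<M-1$. In particular, the $n^{M-1}$ orbits are distinct.*
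3. *$\mathcal O_k$ is exponentially orbitally stable. It attracts all initial conditions within Euclidean distance $R$ of it, where $R>0$ depends on $(\omega,\gamma)$ but not on $N$ or $k$.*

**Theorem 2.** *Fix $n\ge2$ and $\delta>0$, and let $(\omega,\gamma)\in\mathcal N_n$ with $a$ small enough in terms of $n$ and $\delta$.*

1. *On every $\mathcal O_k$, for either threshold and any sampling step, $c^t_{LZ}\to0$ as the record grows.*

*For large $N$, the following also hold for all words $k$ except a fraction exponentially small in $N$.*

2. *With threshold zero, at all times,*
$$\tfrac12\log_2\frac{n}{\lceil n/2\rceil}-\delta\le c_{LZ}\le\tfrac12+\delta .$$
*In particular, $|c_{LZ}-\frac12|\le\delta$ when $n$ is even.*

3. *With the mean threshold, $c_{LZ}\ge h_n$ during at least nine tenths of every period, where $h_n>0$ depends only on $n$.*

From now on, $C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on $n$, and $a_n$ is decreased whenever necessary. Integrals without limits are over $0\le\tau\le2\pi$. The strip (7) comes from the following resonance condition.

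**Lemma 2.** *Let $(\omega,\gamma)\in\mathcal N_n$ and $|f|\le12$. There are $\Omega$ and $e$, continuous in $f$, such that (5) holds with $e_i=e$ for odd $i$ and $e_i=\kappa f$ for even $i$. They satisfy*
$$\Omega=\mu_n\sqrt\gamma+O(1),\qquad e=-2+a^2/2+O(\kappa).$$
*Hence $\epsilon$ and $\kappa$ are comparable, and $\kappa=O(a^4)$.*

*Proof.* Put $\Omega=\mu\sqrt\gamma$. The even and odd rows of (5) are
$$\omega-\gamma=\tfrac12\mu^2+2-2n\mu\gamma^{-1/2}+O(\gamma^{-1}),$$
$$\omega-\gamma=\tfrac12n^2\mu^2-2+(e+2)\mu\gamma^{-1/2}+O(\gamma^{-1}).$$
Each remainder is $\gamma^{-1}$ times a smooth function of $(\gamma^{-1/2},\mu,e,f)$. Insert (7). The first equation, and $\sqrt\gamma$ times the combination that eliminates $\mu^2$, become
$$\mu^2=\mu_n^2+O(\gamma^{-1/2}),\qquad (2n^3+2+e)\mu=(2n^3+a^2/2)\mu_n+O(\gamma^{-1/2}).$$
The implicit function theorem applies at $\gamma^{-1/2}=0$, uniformly in $a$ and $f$. ∎

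Setting all $e_i=0$ in (5) defines a resonance curve that also makes sense at moderate $\gamma$. For $n=2$, substitution shows that it passes through $(\omega,\gamma)\approx(2.24,1.2)$ and $(2.61,1.5)$, with $\Omega\approx1.37$ and $1.54$. The simulated needle has been reported at $(2.225,1.2)$ [7] and $(2.5,1.5)$ [4]. This suggests that it is the lower end of the $2{:}1$ resonance. The identification is heuristic and is not used below.

## V. Local analysis of the needles

### A. Phase gained in one period

Solve the phase equations on $[0,2\pi]$ with $\varphi(0)=\bar\varphi(0)$, and write $\varphi_i=\bar\varphi_i+\kappa y_i$. As long as $\kappa\max|y_i|\le1$, (3) gives $|X_i|\le2\pi+2$ and (6) gives $|y_i'|\le C$. Therefore $|y_i|\le C$ on the whole interval.

Define
$$\bar P_i=P_i(\bar\varphi_i),\qquad H_i^0=\Theta_i(\bar\varphi_i)-\bar\varphi_i,\qquad U_i=1-\cos\bar\varphi_i .$$
By the last bound in (3), a shift of order $\kappa$ changes $P_i$ by a bounded factor. For bounded $s$ and $\tilde s$ this gives
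$$|\Theta_i(\bar\varphi_i+\kappa s)-\Theta_i(\bar\varphi_i+\kappa\tilde s)|\le C\kappa|s-\tilde s|\bar P_i,\qquad |H_i-H_i^0|\le C\kappa\bar P_i. \tag{8}$$
In particular, $\int|H_i-H_i^0|=O(\kappa)$.

The relative timings, taken modulo $2\pi$, are
$$\alpha_j=n(t_{2j}-t_{2j+1}),\quad \beta_j=n(t_{2j+2}-t_{2j+1}),\quad x_j=\alpha_j-\beta_{j-1}=n(t_{2j-1}-t_{2j+1}).$$
They do not change when one $t_{2j}$ is shifted by $2\pi/n$. This is the origin of the digits.

Let $G_*=8\pi\sum_{m\ge1}(m^2-n^{-2})^{-1}\le16\pi$, and replace $f$ by the parameter $\lambda$ defined by $2\pi^2\lambda=2\pi f+G_*$. Lemma 2 covers $|\lambda|\le1$.

**Lemma 3.** *If $|\alpha_j-a|\le a/4$ and $|\beta_j|\le a/4$ for all $j$, then*
$$y_{2j+1}(2\pi)=\frac\pi n(a^2-\alpha_j^2-\beta_j^2)+O(a^4), \tag{9}$$
$$\int H_{2j+1}\,e^{\mathrm i\tau}=O(\kappa a^2), \tag{10}$$
$$y_{2j}(2\pi)=2\pi^2\kappa\,[\lambda-x_j+O(a^2)]. \tag{11}$$

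*Proof. Odd oscillators.* Let $F=2j+1$ and $Y=H^0_{2j}+H^0_{2j+2}$. By (6) and (8),
$$y_F'=Y\sin\bar\varphi_F+eU_F/n$$
up to an error $O(\kappa)$ in $L^1$. Since $U_F'=n\sin\bar\varphi_F$ and $Y'=\bar P_{2j}+\bar P_{2j+2}-2$, integration by parts gives
$$n\,y_F(\tau)=[YU_F]_0^\tau+\int_0^\tau\big(a^2/2-\bar P_{2j}-\bar P_{2j+2}\big)U_F+O(\kappa). \tag{12}$$
From (2),
$$\int\bar P_{2j}U_F=2\pi(1-r_{2j}^n\cos\alpha_j)=\pi\alpha_j^2+O(a^4), \tag{13}$$
and likewise for $\bar P_{2j+2}$ with $\beta_j$. This proves (9).

Equation (12) also shows that $y_F=s+O(U_F+a^2)$ for a bounded constant $s$. Since $\int\bar P_FU_F=2\pi(1-r_F)=O(\kappa)$, (8) places $H_F$ within $O(\kappa a^2)$ in $L^1$ of $\Theta_F(\bar\varphi_F+\kappa s)-\bar\varphi_F$. That function has period $2\pi/n$ and so has no first harmonic. This proves (10).

*Even oscillators.* Drop the index $2j$, so that $X=H_{2j-1}+H_{2j+1}$, and put $X^0=H^0_{2j-1}+H^0_{2j+1}$. For a function $Y$ define
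$$y_Y(\tau)=-\int_0^\tau Y\sin\bar\varphi,\qquad Q(Y)=\int\Big(\tfrac12Y^2U-Y\,y_Y\cos\bar\varphi\Big).$$
By (6), $y=y_X+O(\kappa)$. Inserting this back into (6) and using (8) gives
$$y(2\pi)=-\int X\sin\bar\varphi+\kappa\,[2\pi f+Q(X^0)]+O(\kappa^2). \tag{14}$$
The first term is $O(\kappa a^2)$ by (10).

To evaluate $Q$, let $Y=\sum_{m\in n\mathbb Z}Y_me^{\mathrm im\tau}$ be real. Then $\int Y^2\cos\bar\varphi=0$, and $Ye^{\mathrm i\bar\varphi}$ has a periodic primitive $Z$. Since $y_Y=\text{const}-\operatorname{Im}Z$, Parseval's identity gives
$$-\int Yy_Y\cos\bar\varphi=\int\operatorname{Re}Z'\operatorname{Im}Z=-\pi\sum_m\frac{|Y_m|^2}{m+1}.$$
Pairing $m$ with $-m$,
$$Q(Y)=\pi\sum_{m\in n\mathbb Z}\frac{m^2}{m^2-1}|Y_m|^2. \tag{15}$$
With $r=r_{2j+1}$, the series (2) yields $Q(X^0)=G(x_j)$, where
$$G(x)=4\pi\sum_{m\ge1}\frac{r^{2m}(1+\cos mx)}{m^2-n^{-2}}.$$
Since $m/(m^2-n^{-2})=1/m+O(m^{-3})$,
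$$\frac{dG}{dx}=-4\pi\arctan\frac{r^2\sin x}{1-r^2\cos x}+O(x).$$
This is bounded on $[0,2a]$. As $1-r=O(a^4)$, it satisfies
$$dG/dx=-2\pi^2+O(a)\qquad\text{for } a^2\le x\le2a. \tag{16}$$
Also $G(0)=G_*+O(\kappa\log(1/\kappa))$. Hence $G(x_j)=G_*-2\pi^2x_j+O(a^2)$, and (14) gives (11). ∎

### B. Existence of the orbits

Write (11) as $y_{2j}(2\pi)=2\pi^2\kappa(\lambda-x_j+\rho_j)$, with $|\rho_j|\le C_0a^2$. Because $M\ge\pi/a^2$, there is an integer $q$ such that $\bar x=2\pi q/M$ lies within $a^2$ of $a$. Consider the compact convex set of $(\alpha,x,\lambda)$ defined by
$$|\alpha_j-a|\le a^2,\quad |x_j-\bar x|\le2C_0a^2,\quad \sum_jx_j=M\bar x,\quad |\lambda-\bar x|\le C_0a^2 .$$
On this set $\beta_{j-1}=\alpha_j-x_j=O(a^2)$, so Lemma 3 applies.

Given the word $k$, define the reference times for $0\le j<M$ by
$$T_0=0,\quad T_{j+1}=T_j-\frac{\alpha_j-\beta_j}{n},\quad t_{2j}=T_j+\frac{2\pi k_j}{n},\quad t_{2j+1}=T_j-\frac{\alpha_j}{n}. \tag{17}$$
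These times have the prescribed timings. This includes the bond that closes the ring, since $nT_M=-2\pi q$.

Let $\bar\rho$ be the mean of the $\rho_j$, and consider the continuous map
$$\alpha_j\mapsto\alpha_j+\frac{n\,y_{2j+1}(2\pi)}{\pi(a+\alpha_j)},\qquad x_j\mapsto\bar x+\rho_j-\bar\rho,\qquad \lambda\mapsto\bar x-\bar\rho .$$
By (9) the new $\alpha_j$ equals $a+O(a^3)$, so the map sends the set into itself. Brouwer's theorem gives a fixed point, and there $y(2\pi)=0=y(0)$. The equations for $y$ are $2\pi$-periodic in $\tau$. Hence $\theta_i(\tau+2\pi)=\theta_i(\tau)+2\pi\nu_i$, which defines $\mathcal O_k$ and proves part 1 of Theorem 1.

If $\theta_i\in2\pi\mathbb Z$, then $\xi_i=O(\kappa^2)$ modulo $2\pi$. Since $P_i\ge c\kappa$, it follows that $\bar\varphi_i=O(\kappa)$ modulo $2\pi$. Together with (17), this proves part 2.

### C. The period map near an orbit

Put $\eta=(I+K/\gamma)^{-1}\theta$. Then $\dot\eta=\gamma\cos\theta+\text{const}$, which is again a nearest-neighbor system. By (4), $\eta=\xi-(\gamma+K)^{-1}K\bar\varphi$. Along $\mathcal O_k$, therefore,
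$$\zeta_i:=\eta_i'=\xi_i'+O(\kappa^2),\qquad p_i:=\zeta_i/P_i(\varphi_i)=\nu_i+O(\kappa),\qquad c\kappa\le\zeta_i\le C\bar P_i .$$
Each $\eta_i$ is increasing, so any other solution can be written as $\eta_i(\tau+z_i(\tau))$.

Every uniform constant $z$ is a solution. With $d_i=z_{i+1}-z_i$, the equations thus take the form
$$z_i'=W_i^+d_i-W_i^-d_{i-1}. \tag{18}$$
The coefficients $W_i^\pm(\tau,z_{i-1},z_i,z_{i+1})$ are smooth and $2\pi$-periodic in $\tau$. They and their first derivatives have bounds that depend only on $(\omega,\gamma)$.

Along a given solution, (18) implies a closed linear nearest-neighbor system for $d$. Solving that system for arbitrary initial $d\in\mathbb R^N$ and integrating (18) defines a matrix $\mathcal B(z)$. The period map is then
$$z\mapsto z+\mathcal B(z)d .$$

Let $\mathcal B=\mathcal B(0)$. The symbol $[d]_i$ will denote any linear form $\sum_lE_{il}d_l$ with $|E_{il}|\le C2^{-|i-l|}$, where distances are measured on the ring.

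**Lemma 4.** *With $g_0=2\pi^2n\kappa^2$ and $g_1=2\pi\kappa a/n$,*
$$(\mathcal Bd)_{2j+1}=-g_1\big(d_{2j}+a[d]_{2j+1}\big),\qquad (\mathcal Bd)_{2j}=-g_0\big(d_{2j}+d_{2j-1}+a[d]_{2j}\big).$$

*Proof.* To first order, $\delta\varphi_i=p_iz_i$. Linearize $\varphi_i'=\mathcal F_i$ and use that $p$ solves the linearized equation. This gives
$$z_i'=\sum_{l=i\pm1}w_{il}(z_l-z_i),\qquad w_{il}=\frac{\sigma_i\,\partial_X\mathcal F_i\;\zeta_l}{p_i},\qquad \sum_lw_{il}=\frac{p_i'}{p_i}-\partial_\varphi\mathcal F_i. \tag{19}$$
We have $\int|w_{il}|=O(\kappa)$. Each Picard iteration for $d$ gains a factor $O(\kappa)$ and moves by at most one site. Hence $d_i(\tau)=d_i+\kappa[d]_i$ throughout the period.

*Odd rows.* Let $F=2j+1$, and let $S$ be one of its neighbors. By (6), $w_{FS}=(\kappa/n)\,\xi_S'\sin\bar\varphi_F$ up to $O(\kappa^2)$ in $L^1$. The Cauchy–Schwarz inequality and (13) give $\int|w_{FS}|=O(\kappa a)$. Therefore
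$$z_F(\tau)-z_F(0)=\kappa a[d]_F. \tag{20}$$
Next, $\xi_S'=1+H_S'$. After integration by parts, (8) allows $H_S$ to be replaced by $H_S^0$, and
$$\int w_{FS}=\frac\kappa n\int\bar P_S\sin\bar\varphi_F+O(\kappa^2).$$
Up to $O(\kappa^2)$, this is $(2\pi\kappa/n)\sin\alpha_j$ for $S=2j$ and $(2\pi\kappa/n)\sin\beta_j$ for $S=2j+2$. Since $\alpha_j=a+O(a^2)$ and $\beta_j=O(a^2)$, the first formula follows.

*Even rows.* Let $S=2j$, and drop this index from $\mathcal F$, $p$, $\bar\varphi$, $U$ and $X$. Variation of constants in (19), together with (20), gives
$$(\mathcal Bd)_S=I_{2j+1}d_{2j}-I_{2j-1}d_{2j-1}+\kappa^2a[d]_S,$$
where
$$I_F=\frac1{p(2\pi)}\int\mathcal K\zeta_F,\qquad \mathcal K(\tau)=\partial_X\mathcal F\,\exp\int_\tau^{2\pi}\partial_\varphi\mathcal F .$$
From (6), $\mathcal K=-\kappa\sin\bar\varphi+\kappa^2\mathcal K_1[X]+O(\kappa^3)$ uniformly in $\tau$, with
$$\mathcal K_1[Y]=YU-y_Y\cos\bar\varphi+\sin\bar\varphi\int_\tau^{2\pi}Y\cos\bar\varphi .$$
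This is the $L^2$ gradient of $Q$ at $Y$.

Replacing $\zeta_F$ by $\xi_F'$ costs $O(\kappa^3)$. The leading term of $\mathcal K$ then contributes $\kappa\int H_F\cos\bar\varphi$, which is $O(\kappa^2a^2)$ by (10). For the next term we claim that
$$\int\mathcal K_1[X]\,\xi_F'=\int\mathcal K_1[X^0]\,n\bar P_F+O(\kappa). \tag{21}$$
Let $\tilde F$ be the other neighbor of $S$, so that $X=H_F+H_{\tilde F}$. There are three kinds of term.

- The two integral terms of $\mathcal K_1$ change uniformly by $O(\kappa)$ when $X$ is replaced by $X^0$. They are then periodic with bounded derivative, so integration by parts replaces $\xi_F'=n+H_F'$ by $n+(H_F^0)'=n\bar P_F$ at cost $O(\kappa)$.
- The term $\int UH_F\xi_F'=\int(nUH_F-\frac12U'H_F^2)$ changes by $O(\kappa)$ when $H_F$ is replaced by $H_F^0$.
- In $\int UH_{\tilde F}\xi_F'$, first replace $H_{\tilde F}$ by $H^0_{\tilde F}$, and then replace $H_F$ by $H_F^0$ after integrating by parts. By (8) the cost is at most $C\kappa\int(1+\bar P_{\tilde F})\bar P_F$. This is $O(\kappa)$, because $x_j\ge a/2$ gives $\int\bar P_{\tilde F}\bar P_F=2\pi\sum_m r^{2|m|}e^{\mathrm imx_j}=O(\kappa/a^2)$.

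This proves (21).

Finally, $n\bar P_F=n-\partial X^0/\partial t_F$, and the form (15) does not depend on the mean of $Y$. The integral on the right of (21) is therefore $-\partial G(x_j)/\partial t_F$. By (16),
$$I_{2j-1}=g_0(1+O(a)),\qquad I_{2j+1}=-g_0(1+O(a)),$$
which gives the second formula. ∎

### D. Stability for all ring sizes

As in the study of non-reversible Markov chains, we use a quadratic form weighted by a left eigenvector.

By Lemma 4, $\mathcal B=-\Lambda(\mathcal B_0+\mathcal E)$. Here $\Lambda$ is diagonal with entries $g_0$ at even sites and $g_1$ at odd sites, $|\mathcal E_{il}|\le Ca2^{-|i-l|}$, and
$$(\mathcal B_0d)_{2j}=d_{2j}+d_{2j-1},\qquad(\mathcal B_0d)_{2j+1}=d_{2j}.$$
The matrix $\mathcal B_0$ has a banded inverse with entries $0,\pm1$. A Neumann series therefore solves $\psi^T\mathcal B=-g_0\mathbf 1^T$, with
$$\psi_{2j}=1+O(a),\qquad \psi_{2j+1}=O(a)\,g_0/g_1 .$$
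Note that $g_0/g_1=O(a^3)$. Define
$$V(z)=\sum_i\psi_iz_i^2+\frac{g_0}{g_1}\sum_jd_{2j}^2 .$$
Since $z_{2j+1}^2\le2z_{2j}^2+2d_{2j}^2$, the form $V$ is positive definite. It is comparable to $\|z\|^2$ with constants independent of $N$ and $k$.

**Linear stability.** Under $z\mapsto z+\mathcal Bd$, the first sum in $V$ changes by
$$\sum_{i,l}\psi_i\mathcal B_{il}d_l(2z_i-z_l-z_{l+1})+\sum_l(z_{l+1}^2-z_l^2)\sum_i\psi_i\mathcal B_{il}+\sum_i\psi_i(\mathcal Bd)_i^2. \tag{22}$$
The middle term vanishes, because its inner sum is the constant $-g_0$. The last term is $O(ag_0)\|d\|^2$.

In the first term, $2z_i-z_l-z_{l+1}$ is a combination of the differences along the shortest arc from $i$ to bond $l$, with coefficients at most 2 in modulus. It equals $-d_l$ for $i=l$ and $d_l$ for $i=l+1$. The exponential decay of $\mathcal E$ then shows that (22) equals
$$g_0\sum_j(d_{2j}^2-d_{2j-1}^2)+O(ag_0)\|d\|^2 .$$

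By Lemma 4, $d_{2j}$ changes by $-g_1(d_{2j}+a[d]_{2j})$. The second part of $V$ thus changes by $-2g_0\sum_jd_{2j}^2+O(ag_0)\|d\|^2$. Adding the two contributions,
$$V(z+\mathcal Bd)-V(z)\le-\tfrac12g_0\|d\|^2. \tag{23}$$

Extend $V$ to a Hermitian form. By (23), an eigenvector whose multiplier has modulus at least one has $d=0$, so it is the time shift $\mathbf 1$. The powers of the linear period map are bounded, so the multiplier 1 has no Jordan block. All other multipliers lie strictly inside the unit circle. Hence $\mathcal O_k$ is exponentially orbitally stable.

**Size of the basin.** In this paragraph constants may depend on $(\omega,\gamma)$, but not on $N$ or $k$. Gronwall's inequality in exponentially weighted norms, applied to (18), gives
$$|\mathcal B_{il}(z)|\le C2^{-|i-l|},\qquad |\partial\mathcal B_{il}/\partial z_m|\le C2^{-|i-l|-|m-l|}. \tag{24}$$
For small $|s|$, the equation $\psi(s)^T\mathcal B(s\mathbf 1)=-g_0\mathbf 1^T$ therefore has a solution that is Lipschitz in $s$ in the maximum norm. Define
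$$\tilde V(z)=\sum_i\int_0^{z_i}2s\,\psi_i(s)\,ds+\frac{g_0}{g_1}\sum_jd_{2j}^2=V(z)+O(\|z\|_\infty\|z\|^2).$$

Under the full period map, the first sum changes by (22) with $\psi_i(z_i)$ and $\mathcal B(z)$ in place of $\psi_i$ and $\mathcal B$, up to $O(\|z\|_\infty\|d\|^2)$. In every contribution to the change of $\tilde V$ except the middle term of (22), these coefficients can be replaced by their values at $z=0$ with an error of the same order.

In the middle term, compare them instead with $\psi_i(z_l)$ and $\mathcal B(z_l\mathbf 1)$. By (24),
$$\sum_i\psi_i(z_i)\mathcal B_{il}(z)=-g_0+O\Big(\sum_m2^{-|m-l|}|d_m|\Big).$$
The constant again cancels around the ring. Since $|z_{l+1}^2-z_l^2|\le2\|z\|_\infty|d_l|$, the rest is $O(\|z\|_\infty\|d\|^2)$.

So $\tilde V$ decreases by at least $(g_0/2-C\|z\|_\infty)\|d\|^2$ in each period. If $\|z\|$ starts below a constant independent of $N$, it remains small and $\|d\|^2$ is summable over the periods. Thus $d\to0$, and the solution converges to $\mathcal O_k$.

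The map from $\theta$ to $z$, and the flow over at most one period, are Lipschitz in the Euclidean norm uniformly in $N$. This gives the radius $R$ around the whole orbit and completes the proof of Theorem 1. ∎

### E. Temporal and spatial entropy

**Temporal strings.** On $\mathcal O_k$ the activity minus the threshold is analytic and periodic. The digit is therefore constant on each of finitely many arcs and points of the period. A block of $J$ samples is determined by the position of its starting time relative to $O(J)$ points, with a constant depending on the orbit. There are only $O(J)$ such blocks. Lemma 1(b), applied with every $h>0$, proves part 1 of Theorem 2.

**Reading the digits.** Write the threshold as $\epsilon\cot(\ell/2)$, with $0<\ell<2\pi$. By (3) and (4),
$$\sin\theta_i=\frac{\nu_i\epsilon\sin\varphi_i}{A_i-\cos\varphi_i}+O(\kappa^2).$$
Suppose that $i$ is even and that $\bar\varphi_i$ is at distance at least $a$ from $0$ and $\ell$, modulo $2\pi$. Then $\epsilon^{-1}\sin\theta_i=\cot(\varphi_i/2)+O(a^4)$. The digit is 1 exactly when $\bar\varphi_i\in(0,\ell)$. For threshold zero, where $\ell=\pi$, the same rule holds at odd sites.

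With $\chi_j=\tau-T_j$, (17) gives
$$\bar\varphi_{2j}=\chi_j-2\pi k_j/n,\qquad \bar\varphi_{2j+1}=n\chi_j+\alpha_j,\qquad \frac a{2n}\le\chi_{j+1}-\chi_j\le\frac{2a}n. \tag{25}$$

For a stretch of $J$ consecutive indices $j$, subtract a common multiple of $2\pi$ so that the first $\chi_j$ lies in $[0,2\pi)$. Call the integers $\lfloor\chi_j/\sqrt a\rfloor$ and $\lfloor\ell/\sqrt a\rfloor$ the *sketch* of the stretch. The first sequence rises by unit steps at least $c/\sqrt a$ indices apart. Hence there are at most $\Gamma_a2^{\delta_aJ}$ sketches, where $\delta_a=O(\sqrt a\log(1/a))$ and $\Gamma_a$ is independent of $J$.

Call $j$ *clear* if the sketch guarantees that $\chi_j$ is at distance at least $2a$ from $\{0,\ell\}+(\pi/n)\mathbb Z$. By (25), at most $C\sqrt aJ+C/\sqrt a$ indices are not clear. For a clear $j$, the digit at $2j$ is determined by the sketch and $k_j$. For threshold zero, the digit at $2j+1$ is determined by the sketch alone.

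**Threshold zero.** A substring covering $J$ pairs of sites is determined by its sketch, its even digits, and its odd digits at unclear indices. That leaves at most $\Gamma_a'2^{(1+\delta_a+C\sqrt a)J}$ possibilities. Lemma 1(b) gives the upper bound in part 2.

For the lower bound, an open half circle contains at most $\lceil n/2\rceil$ of $n$ equally spaced points. Given the sketch and the spatial string, each clear index therefore allows at most $\lceil n/2\rceil$ values of $k_j$. By Lemma 1(a), the number of words whose orbit has $c_{LZ}\le h$ at some time is at most
$$2^{(2h+o(1))M}\;\Gamma_a2^{\delta_aM}\;\lceil n/2\rceil^M\,n^{C\sqrt aM}.$$
For $h=\frac12\log_2(n/\lceil n/2\rceil)-\delta$ and small $a$, this is an exponentially small fraction of $n^{M-1}$. Part 2 follows.

**Mean threshold.** By (3) and (8), $\epsilon^{-1}\sin\theta_i$ differs by $O(1)$ in $L^1$ from $\nu_i\sin\bar\varphi_i/(A_i-\cos\bar\varphi_i)$. This is the conjugate function of $\nu_i\bar P_i$. The mean activity divided by $\epsilon$ is thus, up to $O(1)$ in $L^1$, the conjugate $\tilde u$ of
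$$u=N^{-1}\sum_i\nu_i\bar P_i,\qquad \int|u|\le2\pi n .$$
Kolmogorov's inequality [17] states that $\{|\tilde u|>s\}$ has measure at most $C s^{-1}\int|u|$. With Markov's inequality for the error term, it gives $|\cot(\ell/2)|\le C$ during at least nine tenths of the period.

At those times both arcs $(0,\ell)$ and $(\ell,2\pi)$ have length at least $c$. By (25), for small $a$ and large $M$ there are at least $c_1M$ clear indices for which one of the $n$ points $\chi_j-2\pi m/n$ lies in the shorter arc. Here $c_1>0$ depends only on $n$. The shorter arc cannot contain all $n$ points. At each such index, the observed digit therefore excludes at least one value of $k_j$.

The number of words with $c_{LZ}\le h$ at one of those times is then at most
$$2^{(2h+o(1))M}\,\Gamma_a2^{\delta_aM}\,n^M(1-1/n)^{c_1M}.$$
Taking $h_n=\frac{c_1}4\log_2\frac n{n-1}$ and $a$ small proves part 3. ∎

## VI. Discussion and conclusions

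ER18 observed positive spatial entropy together with zero temporal entropy in runs of finite size and duration. Theorems 1 and 2 establish this combination for all time, on attractors of arbitrarily long rings, and in infinitely many open regions of parameters. They also give a mechanism, $n{:}1$ locking, and a lower bound of $\frac12\log_2n$ bits per oscillator on the storage capacity as $N\to\infty$. A perturbation of one oscillator smaller than a fixed size leaves the stored word intact, however long the ring.

The binarized data can greatly understate this capacity. With threshold zero the spatial estimate stays below $\frac12+\delta$, while the number of stored bits per oscillator grows without bound with $n$.

The results have two limitations. First, the constants $a_n$ are not computed, and the link between $\mathcal N_2$ and the needle seen at $\gamma$ between 1.2 and 1.5 is only suggested by the resonance curve. Second, the theorems concern the attractors and their neighborhoods. They do not say which attractor a uniformly random initial condition selects, so they are compatible with the decay of entropy reported from such conditions [4,8]. The estimates (9) and (11) and the times (17) show how to prepare states near the stored patterns, which offers a way to test how far the needles extend toward small $\gamma$.
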